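\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ccc}{$c^3$}

\begin{document}

\title{Dense locally testable codes have low rate:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally testable code (LTC) comes with a tester that distinguishes codewords from words far from the code by reading only $q$ symbols. The \emph{density} of the tester is the number of its distinct tests divided by the block length $n$. Dinur and Kaufman proved that an LTC of constant distance has rate $O(1/\sqrt d)$ if it has a $3$-query tester of density $d$, and rate $O(1/d)$ if it has a $q$-query tester of density $dn^{q-2}$. In both theorems the tests are equally likely, and each symbol in a test is determined by the others.

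We give one short, deterministic proof of both theorems. A potential function and a single use of the pigeonhole principle replace the random sampling and second moment estimates of the original proofs. The same argument shows that density $dn^{q-3}$ forces rate $O(1/\sqrt d)$ for every $q\ge3$, reaching the threshold that Dinur and Kaufman anticipated.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a finite alphabet and let $C\subseteq\Sigma^n$ be a code with at least two words. Its rate is $(\log_{|\Sigma|}|C|)/n$. We write $\dist(x,y)$ for the fraction of coordinates where $x$ and $y$ differ, and the distance $\delta$ of $C$ is the least value of $\dist(x,y)$ over distinct codewords.

The code is \emph{locally testable} if a randomized procedure that reads a few symbols of a word always accepts codewords, and has a noticeable chance of rejecting any word far from $C$. The systematic study of the rate of such codes goes back to Goldreich and Sudan~\cite{GS}. A family of LTCs is called \ccc\ if its rate, distance and number of queries are all constant. Such families were constructed by Dinur, Evra, Livne, Lubotzky and Mozes~\cite{DELLM} and by Panteleev and Kalachev~\cite{PK}.

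\paragraph{Dense testers.}
A decade before these constructions, Dinur and Kaufman~\cite{DK} showed that the tester of a \ccc-LTC cannot have too many distinct tests. We work in their model. A $q$-query tester is described by a hypergraph $H=([n],E)$, where $E$ is a nonempty collection of distinct nonempty sets of size at most $q$. Each $h\in E$ carries a constraint, which accepts or rejects a word $w$ according to the restriction $w_h$. The tester checks a uniformly random hyperedge.

\begin{definition}[Test-hypergraph, density, LOF]
Let $\eps>0$. We call $H$ a \emph{$(\tau,\eps)$-test-hypergraph} for $C$ if
\begin{itemize}
\item no hyperedge rejects a codeword, and
\item each word $w$ with $\dist(w,C)\ge\tau$ is rejected by at least $\eps|E|$ hyperedges.
\end{itemize}
The \emph{density} of $H$ is $|E|/n$. A constraint is \emph{last-one-fixed} (LOF) if each of its symbols is determined by the others, that is, if no two assignments that it accepts differ in exactly one position.
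\end{definition}

A linear equation is an example of an LOF constraint. We will use the fact that $[n]$ has at most $n^j$ nonempty subsets of size at most $j$. In particular, $|E|\le n^q$.

\subsection{Our results}

We treat all $q\ge3$ at once. As in~\cite{DK}, the constants in $O(\cdot)$ may depend on $q$, $\delta$ and $\eps$.

\begin{theorem}\label{thm:main}
Let $C\subseteq\Sigma^n$ have distance $\delta$, and put $r=\lfloor\delta n/2\rfloor$. Let $q\ge3$, and let $H$ be a $q$-query $(r/n,\eps)$-test-hypergraph for $C$ with LOF constraints and density $dn^{q-3}$. Then the rate of $C$ is at most $(4q-6)/\sqrt{\eps d}$.
\end{theorem}

The main theorem of Dinur and Kaufman is a special case.

\begin{corollary}[{\cite[Theorem 1.2]{DK}}]\label{cor:three}
If $C\subseteq\bits^n$ has distance $\delta$ and a $3$-query $(\delta/3,\eps)$-test-hypergraph with LOF constraints and density $d$, then its rate is $O(1/\sqrt d)$.
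\end{corollary}

Indeed, if $\delta n\ge2$ then $r/n\ge\delta/3$, so Theorem~\ref{thm:main} bounds the rate by $6/\sqrt{\eps d}$. If $\delta n=1$ then $d\le n^2=1/\delta^2$, and the claim is trivial.

Their theorem for more queries is stated for $\tau=\delta/2$. We obtain it in a stronger form.

\begin{corollary}\label{cor:q}
If $C\subseteq\bits^n$ has distance $\delta$ and a $q$-query $(\delta/2,\eps)$-test-hypergraph with LOF constraints and density $dn^{q-3}$, where $q\ge3$, then its rate is $O(1/\sqrt d)$.
\end{corollary}

For density $d'n^{q-2}$ this gives rate $O(1/\sqrt{d'n})$. Since $d'\le n$, it implies the bound $O(1/d')$ of~\cite[Theorem 1.3]{DK}. When $\delta n$ is even, Corollary~\ref{cor:q} is an instance of Theorem~\ref{thm:main}. The proof in~\cite{DK} treats $\delta n/2$ as an integer, so a reader who adopts that convention needs only Section~\ref{sec:main}. For completeness, Section~\ref{sec:odd} handles odd $\delta n$.

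\paragraph{Improvements.}
For $q>3$, Dinur and Kaufman obtained vanishing rate at density $\omega(n^{q-2})$ and suggested that the threshold could be lowered to $n^{q-3}$. Corollary~\ref{cor:q} confirms this; we do not know of an earlier proof. Section~\ref{sec:limits} recalls the obstacles to going further.

\paragraph{Related work.}
The closest work is~\cite{DK}, and we take three ideas from it: bounding $|C|$ by a small set of coordinates that determines every codeword, spending one coordinate on each large class of mutually determined coordinates, and applying the tester to a hybrid of two codewords. Dinur and Kaufman build their set by alternating random sampling with a cleaning procedure. They analyze it vertex by vertex using Chebyshev's inequality, and they give a separate, inductive argument for $q>3$. What is new here is to measure progress by one sum of truncated class sizes. The tests that reject the hybrid then point directly to the next coordinates to choose, so neither sampling nor an analysis of vertex degrees in $H$ is needed.

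Ben-Sasson and Viderman~\cite{BSV} independently related density to rate for linear codes. Consider a binary linear code in which every coordinate lies in at least $\sigma$ dual words of weight three, and all columns of the generator matrix have the same multiplicity. Their rate bound for such codes is $O(\log\sigma/\sqrt\sigma)$, and Iceland and Samorodnitsky~\cite{IS} improved it to $2/\sqrt\sigma$. Corollary~\ref{cor:three} assumes neither linearity nor these regularity conditions. The device of fixing all but two coordinates of a constraint appears in both~\cite{DK} and~\cite{IS}. Our proofs use no result from these papers.

\section{$q$-query LTCs of density $\omega(n^{q-3})$ cannot be \ccc}\label{sec:main}

This section proves Theorem~\ref{thm:main}, restated here.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.} \emph{Let $C\subseteq\Sigma^n$ have distance $\delta$, and put $r=\lfloor\delta n/2\rfloor$. Let $q\ge3$, and let $H$ be a $q$-query $(r/n,\eps)$-test-hypergraph for $C$ with LOF constraints and density $dn^{q-3}$. Then the rate of $C$ is at most $(4q-6)/\sqrt{\eps d}$.}
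\medskip

A word that differs from some codeword in exactly $r$ places differs from every other codeword in at least $\delta n-r\ge r$ places. Hence:
\begin{quote}
$(*)$ A word that differs from some codeword in exactly $r$ places is rejected by at least $\eps|E|$ hyperedges.
\end{quote}
This is our only use of the soundness of the tester. Set $k=\frac12\sqrt{\eps d}$, which need not be an integer, so that $\eps|E|=4k^2n^{q-2}$.

\begin{definition}
For $F\subseteq[n]$ and $a,b\in[n]$, write $a\sim_F b$ if all $x,y\in C$ with $x_F=y_F$ satisfy
\[
x_a=y_a\iff x_b=y_b .
\]
This is an equivalence relation, and we call its classes \emph{$F$-classes}. Let $s_F(a)$ be the size of the $F$-class of $a$. The \emph{potential} of $F$ is
\[
\Phi(F)=\sum_{a\in[n]}\min\{s_F(a),\,2k\}.
\]
\end{definition}

Enlarging $F$ can only merge classes, so it decreases no term of $\Phi$. The LOF property tells us when coordinates become equivalent:
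\begin{equation}\label{eq:lof}
h\in E,\quad a,b\in h,\quad h\setminus\{a,b\}\subseteq F\qquad\Longrightarrow\qquad a\sim_F b .
\end{equation}
Otherwise two codewords would differ in exactly one position of $h$, although $h$ accepts both.

The algorithm in Figure~\ref{fig:alg} increases the potential greedily.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\begin{enumerate}
\item \textbf{Grow:} Start with $F=\emptyset$. While some $T\subseteq[n]$ with $|T|\le q-2$ satisfies $\Phi(F\cup T)\ge\Phi(F)+k^2$, replace $F$ by $F\cup T$.
\item \textbf{Finish:} Form $R$ by taking one coordinate from each $F$-class of size greater than $k$. Output $F\cup R$.
\end{enumerate}
\end{minipage}}
\caption{Choosing coordinates that determine a codeword}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:determine}
No two distinct codewords agree on the output $F\cup R$.
\end{lemma}

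We first deduce the theorem, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0\le\Phi\le2kn$, the loop runs at most $2n/k$ times, and so $|F|\le2(q-2)n/k$. The classes are disjoint, so $|R|\le n/k$. By Lemma~\ref{lem:determine} we have $|C|\le|\Sigma|^{|F\cup R|}$. The rate is therefore at most $(2q-3)/k=(4q-6)/\sqrt{\eps d}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:determine}}

Suppose that distinct $x,y\in C$ agree on $F\cup R$. We will find a set $T$ that would have kept the loop running.

Let $U=\{a:x_a\ne y_a\}$, so $|U|\ge\delta n\ge r$. Since $x_F=y_F$, the set $U$ is a union of $F$-classes. Since $U$ avoids $R$, each of these classes has size at most $k$. List the elements of $U$ class by class, and let $D$ consist of the first $r$. At most one class is split between $D$ and $U\setminus D$.

\paragraph{Finding $T$.}
Let $w$ equal $x$ on $D$ and $y$ elsewhere. It differs from $y$ exactly on $D$, and from $x$ exactly on $U\setminus D$. By $(*)$, at least $4k^2n^{q-2}$ hyperedges reject $w$. Each such $h$ accepts both $x$ and $y$, so it contains some $a\in D$ and some $b\in U\setminus D$. Choose one such pair for each $h$, and call $h\setminus\{a,b\}$ the \emph{remainder} of $h$.

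A remainder has size at most $q-2$, so there are at most $n^{q-2}+1\le2n^{q-2}$ possible remainders. Hence at least $2k^2$ rejecting hyperedges have the same remainder $T$. These hyperedges are distinct sets, so their pairs $\{a,b\}$ are distinct. Discard the pairs that lie inside the split class, of which there are at most $k^2$.

The remaining pairs form a graph $G$ on $U$ with at least $k^2$ edges. Put $F'=F\cup T$. The ends of each edge of $G$ lie in different $F$-classes and, by~\eqref{eq:lof}, in the same $F'$-class.

\paragraph{The gain in potential.}
We compare $\Phi(F')$ with $\Phi(F)$ term by term. No term decreases, and the term of each $a\in U$ starts at $s_F(a)\le k$.
\begin{itemize}
\item Suppose that all degrees in $G$ are at most $2k$. A vertex $a$ of degree $g$ has $s_{F'}(a)\ge s_F(a)+g$, so its term grows by at least $\min\{g,k\}\ge g/2$. The total gain is at least the number of edges of $G$, hence at least $k^2$.
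\item Suppose that some vertex has more than $2k$ neighbors in $G$. They all lie in one $F'$-class, so the term of each grows from at most $k$ to $2k$. The total gain exceeds $2k^2$.
\end{itemize}
In either case $\Phi(F\cup T)\ge\Phi(F)+k^2$, contradicting the fact that the loop stopped at $F$. \qed

\section{An odd minimum distance costs only a constant}\label{sec:odd}

We now prove Corollary~\ref{cor:q} when $\delta n=2r+1$. The tester is then only promised to reject words that differ from every codeword in at least $r+1$ places. We recover $(*)$ by flipping two bits.

Put $m=\lceil4/\delta\rceil$. Since $d\le n^2$, the corollary is trivial if $|C|=2$ or if $n$ is bounded. So assume that $|C|\ge3$ and $n>12(m^2+1)+16q/\eps$. The pairwise Hamming distances of three binary words sum to at most $2n$, and therefore $\delta\le2/3$.

\begin{lemma}\label{lem:odd}
Under these assumptions, $(*)$ holds with $\eps/2$ in place of $\eps$.
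\end{lemma}

Given the lemma, the argument of Section~\ref{sec:main} applies with $\eps/2$ and bounds the rate by $(4q-6)/\sqrt{\eps d/2}$, as required.

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Let $w$ differ from $y\in C$ in exactly $r$ places. For $z\in C$, let $A_z$ be the set of coordinates where $z$ and $w$ differ. Thus $|A_y|=r$, and $|A_z|\ge r+1$ for $z\ne y$. Call $A_z$ \emph{near} if $z\neq y$ and $|A_z|\le r+2$.

We bound the number of near sets by the usual Johnson-type count. Two near sets have symmetric difference of size at least $2r+1$, so they share at most one coordinate. Any $m$ of them would thus cover at least $m(r+1)-m^2\ge2n-m^2>n$ coordinates. So there are fewer than $m$ near sets, and at most $m^2$ coordinates lie in two or more of them.

Call a coordinate \emph{good} if it lies in at most one near set and in at most $4q|E|/n$ hyperedges. By averaging, the second condition fails for at most $n/4$ coordinates. The number of good coordinates is therefore at least
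\[
3n/4-m^2>2n/3+1\ge2r+2 .
\]
Choose a good $i\notin A_y$. Let $A$ be the near set containing $i$, or $A=\{i\}$ if there is none. Since $|A_y\cup A|\le2r+2$, we can choose a good $j\notin A_y\cup A$. Obtain $w'$ from $w$ by flipping bits $i$ and $j$.

The word $w'$ differs from $y$ in $r+2$ places. If $A_z$ is near, it contains at most one of $i,j$, so $w'$ differs from $z$ in at least $|A_z|\ge r+1$ places. From every other codeword it differs in at least $(r+3)-2$ places. Hence $\dist(w',C)\ge\delta/2$, and at least $\eps|E|$ hyperedges reject $w'$. At most $8q|E|/n\le\eps|E|/2$ of them contain $i$ or $j$, and the rest also reject $w$.
\end{proof}

\section{Obstacles to further improvement}\label{sec:limits}

We close by comparing Theorem~\ref{thm:main} with the reductions in~\cite[Section 4]{DK}, none of which is used above.

\paragraph{The exponent.}
A reduction credited there to Goldreich repeats every coordinate of a $3$-query LTC $t$ times. This divides the rate by $t$ and multiplies the density by $t^2$, which is the tradeoff in our bound.

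\paragraph{The threshold.}
One can append $n$ zero coordinates to a $3$-query LTC and extend each test by $q-3$ of them in all possible ways. This halves the rate and yields density $\Omega(n^{q-3})$. Proving vanishing rate at that density would therefore do the same for $3$-query testers of constant density.

\paragraph{Weights.}
If tests may have unequal probabilities, padding makes any tester dense while changing the parameters only by constant factors. Our proof uses equal probabilities in $(*)$, where a rejection probability becomes a count of distinct hyperedges.

\begin{thebibliography}{9}

\bibitem{BSV}
E.~Ben-Sasson and M.~Viderman.
Towards lower bounds on locally testable codes via density arguments.
\emph{Computational Complexity} 21, 2012. Also ECCC TR10-200.

\bibitem{DELLM}
I.~Dinur, S.~Evra, R.~Livne, A.~Lubotzky and S.~Mozes.
Locally testable codes with constant rate, distance, and locality.
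\emph{STOC} 2022. arXiv:2111.04808.

\bibitem{DK}
I.~Dinur and T.~Kaufman.
Dense locally testable codes cannot have constant rate and distance.
arXiv:1012.2738, 2010. Also ECCC TR11-055. Theorem and section numbers refer to the arXiv version.

\bibitem{GS}
O.~Goldreich and M.~Sudan.
Locally testable codes and PCPs of almost-linear length.
\emph{Journal of the ACM} 53(4), 2006.

\bibitem{IS}
E.~Iceland and A.~Samorodnitsky.
On coset leader graphs of structured linear codes.
arXiv:1802.01184, 2018.

\bibitem{PK}
P.~Panteleev and G.~Kalachev.
Asymptotically good quantum and locally testable classical LDPC codes.
\emph{STOC} 2022. arXiv:2111.03654.

\end{thebibliography}

\end{document}
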